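\documentclass[12pt, a4paper, twoside, leqno]{amsart}
\usepackage[centering, totalwidth = 405pt, totalheight = 600pt]{geometry}
\usepackage{amssymb, amsmath, amsthm, enumerate, microtype, stmaryrd, url}

\newcommand{\cat}[1]{\mathbf{#1}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\thg}{{\mathord{\text{--}}}}
\newcommand{\abs}[1]{{\left|{#1}\right|}}
\newcommand{\eq}[2]{\llbracket #1 = #2 \rrbracket}
\newcommand{\B}{{\mathcal B}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\J}{{\mathcal J}}
\newcommand{\K}{{\mathcal K}}
\renewcommand{\O}{{\mathcal O}}
\newcommand{\Q}{{\mathcal Q}}
\newcommand{\Ss}{{\mathcal S}}
\newcommand{\Z}{{\mathcal Z}}
\newcommand{\Str}{\cat{Str}}
\newcommand{\Strsp}{\cat{Str}_{\mathrm{sp}}}
\newcommand{\Man}{\cat{Man}}
\newcommand{\Sh}{\cat{Sh}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\Spec}{Spec}

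\theoremstyle{plain}
\newtheorem*{Thm*}{Theorem}
\swapnumbers
\newtheorem{Thm}[subsection]{Theorem}
\newtheorem{Prop}[subsection]{Proposition}
\newtheorem{Cor}[subsection]{Corollary}
\newtheorem{Lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{Exs}[subsection]{Examples}
\newtheorem{Rk}[subsection]{Remark}
\numberwithin{equation}{section}

\begin{document}
\leftmargini=2em
\title{Schemes and manifolds as finitary objects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cockett and Garner exhibited join restriction categories as enriched categories, and proposed that weighted limits and colimits should then account for sheaves, schemes and manifolds. We develop weighted restriction limits, and show that categories of structured locales, such as locally ringed locales, are free completions. Our main theorem recovers the manifolds from the structured locales or spaces with no reference to local models: they are the finitely copresentable objects, and also the $\kappa$-copresentable objects for any one $\kappa$. In particular, a locally ringed space is a scheme locally of finite presentation just when the sheaves of maps into it commute with cofiltered limits. We also obtain an intrinsic description of the gros topos, a representability criterion for schemes, and a Gabriel--Ulmer recognition theorem for categories of structured locales.
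\end{abstract}

\maketitle

\section{Introduction}
Restriction categories~\cite{CL} axiomatise partially defined maps. Those with \emph{joins}, in which compatible maps can be patched, are a natural setting for constructions by gluing~\cite{Grandis,CG2}. Cockett and Garner~\cite{CG} proved that join restriction categories are categories enriched in a double category built from locales. Their stated aim was a theory of weighted limits and colimits in which sheaves, schemes and manifolds would be singled out by universal properties. Garner and Lin~\cite{GL} and Lin~\cite{Lin} later constructed free cocompletions directly, using colimits of total maps in place of weights. In the presence of joins, the result is the \emph{gros topos} of sheaves on the local models, which is geometry in the style of the functor of points. Weighted restriction limits seem not to have been studied.

In this article we show that these limits account for the other classical style of geometry, that of structured spaces, and that they locate the manifolds within it. If $\C$ is a small join restriction category of local models with finite limits, then its free completion preserving those limits is the category of $\C$-structured locales. For the models of algebraic geometry, this is the category of locally ringed locales. The objects glued from the models form the completion under absolute weights. These facts follow the usual pattern of enriched category theory, but our main theorem does not. It says that the glued objects are exactly the copresentable ones, and that there is only one degree of copresentability.

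For schemes, the theorem can be stated in classical terms. Let $k$ be a commutative ring. For locally ringed spaces $X$ and $Y$ over $k$, write $X_Y$ for the sheaf on $Y$ whose sections over $U$ are the $k$-morphisms $U \to X$.

\begin{Thm*}
For any locally ringed space $X$ over $k$, the following are equivalent:
\begin{enumerate}[(i)]
\item $X$ is a scheme locally of finite presentation over $k$;
\item for every cofiltered limit $(p_i \colon Y \to Y_i)$ of locally ringed spaces over $k$, the map $\colim_i p_i^{-1} X_{Y_i} \to X_Y$ is invertible;
\item for some regular cardinal $\kappa$, the same holds for $\kappa$-cofiltered limits;
\item for every locally ringed space $Y$ over $k$ and closed subspace $K$, the map $X_Y|_K \to X_{(K,\O_Y|_K)}$ is invertible.
\end{enumerate}
\end{Thm*}

That (i) implies the other conditions is elementary; the content lies in the converses. Grothendieck's characterisation of finite presentation~\cite[8.14.2]{EGA} assumes that $X$ is already a scheme. Here nothing is assumed of $X$, not even sobriety, and (ii) mentions only the category of locally ringed spaces and its open embeddings. The same theorem, for other models, characterises smooth manifolds and local homeomorphisms.

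We deduce it from a statement about all sheaves on the large category of $\C$-structured spaces or locales: those satisfying any one of the analogues of (ii)--(iv) form precisely the gros topos of $\C$. It follows, for example, that a functor on locally ringed spaces is represented by a scheme locally of finite presentation just when it takes colimits to limits and satisfies (iv). It also follows that categories of structured locales can be recognised by three intrinsic axioms, in the manner of Gabriel and Ulmer~\cite{GU,Kelly}.

The structured spaces we use are those of Hakim~\cite{Hakim}, Cole~\cite{Cole}, Coste~\cite{Coste} and Lurie~\cite{Lurie}, specialised to open embeddings, and the existence of their limits and colimits is well studied~\cite{Gillam,Aratake}. In those works, as in~\cite{Grandis,Low}, schemes are defined by gluing. Our treatment of absolute weights follows Walters~\cite{Walters} and Street~\cite{Street}; for the general formal theory of free cocompletions, see~\cite{AM}. Two lines of work are close in spirit to the main theorem. One reconstructs a topos from its models equipped with an ultrastructure~\cite{Makkai,Hamad,GMT}. The other, going back to Clausen, characterises sheaf cohomology of locally compact Hausdorff spaces by descent and continuity; see~\cite{AMN}. In our setting no ultrastructure is supplied and no compactness is available.

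The paper is arranged as follows. In Section~\ref{sec:limits} we define weighted restriction limits and characterise the categories which have them all. In Section~\ref{sec:free} we exhibit structured locales as a free completion, and in Section~\ref{sec:abs} we identify the absolute weights with the manifolds. Section~\ref{sec:bc} is pure topology: it shows that a big sheaf which is continuous along towers satisfies base change along every map. In Section~\ref{sec:main} we combine this with a presentation of an arbitrary structured space to prove the main theorem. Finally, Section~\ref{sec:GU} gives the recognition theorem.

\section{Weighted restriction limits}\label{sec:limits}
We first fix notation. A \emph{restriction category} has an operation taking $f \colon A \to B$ to $\bar f \colon A \to A$, such that
\[
f \bar f = f, \qquad \bar f \bar g = \bar g \bar f, \qquad \overline{g \bar f} = \bar g \bar f, \qquad \bar g f = f\, \overline{gf}
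\]
whenever these make sense. A map $f$ is \emph{total} if $\bar f = 1$. We write $f \leqslant g$ if $f = g \bar f$, and call $f$ and $g$ \emph{compatible} if $f \bar g = g \bar f$. In a \emph{join restriction category}, or \emph{jr-category}, each pairwise compatible family has a join, and joins are preserved by composition and restriction. All jr-categories will be locally small. A \emph{jr-functor} preserves restriction and joins, and a \emph{transformation} is a natural transformation with total components. We write $\C_t$ for the subcategory of total maps of $\C$.

The maps $e \colon A \to A$ with $e = \bar e$ are the \emph{opens} of $A$. They form the frame $\O(A)$ of a locale $\abs A$, and each map $f$ acts on them by $f^\ast e = \overline{ef}$. This gives the \emph{fundamental functor} from $\C$ to the jr-category $\cat{Loc}_p$ of locales and partial maps with open domain. We call $\C$ \emph{split} if every open $e$ splits, giving an \emph{open embedding} $A|_e \to A$. Maps $A \to B$ with restriction $e$ then correspond to total maps $A|_e \to B$.

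We identify a sheaf on a locale with its set of local sections. We write $\bar s$ for the domain of a section $s$, and $sU$ for its restriction to $\bar s \wedge U$. Sections are ordered by restriction, and compatible families have joins. We write $\eq{s}{t}$ for the largest open on which $s$ and $t$ are defined and equal. In particular, each hom-set $\C(X,A)$ of a jr-category is a sheaf on $\abs X$.

Let $\C$ be a small jr-category. A \emph{weight} $W$ on $\C$ comprises a locale $\abs W$ with frame $\O(W)$, a sheaf $WA$ on $\abs W$ for each $A \in \C$, and a function $w \mapsto fw$ from $WA$ to $WB$ for each $f \colon A \to B$, such that
\begin{gather*}
1w = w, \qquad g(fw) = (gf)w, \qquad f(wU) = (fw)U, \\
\bar f w = w\, \overline{fw}, \qquad \textstyle (\bigvee_i f_i) w = \bigvee_i f_i w.
\end{gather*}
Equally, $W$ is a jr-functor from $\C$ to the category of sheaves on $\abs W$ and partial maps defined on subsheaves.

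A \emph{map of weights} $\phi \colon V \to W$ comprises a function $\phi^\ast \colon \O(W) \to \O(V)$ preserving binary meets and all joins, and functions $\phi^\ast \colon WA \to VA$ with
\[
\overline{\phi^\ast w} = \phi^\ast \bar w, \qquad \phi^\ast(wU) = (\phi^\ast w)(\phi^\ast U), \qquad \phi^\ast(fw) = f \phi^\ast w.
\]
These functions then preserve joins of sections. We obtain a split jr-category $\Q\C$, in which $\bar\phi$ restricts everything to $\phi^\ast \top$, joins are pointwise, and the frame of opens of $W$ is $\O(W)$. Any locale map $q \colon M \to \abs W$ gives a weight $q^{-1}W$ on $M$ by inverse image. A total map $V \to W$ is a locale map $q \colon \abs V \to \abs W$ together with a transformation $q^{-1} W \Rightarrow V$.

Given a jr-functor $D \colon \C \to \E$, each $X \in \E$ has a \emph{nerve} $N_D X$, the weight with locale $\abs X$ and sheaves $\E(X, DA)$. This defines a jr-functor $N_D \colon \E \to \Q\C$. When $D$ is the identity we write $y$ for $N_D$. There is a Yoneda lemma $\Q\C(W, yA) \cong WA$, under which $\phi$ corresponds to $\phi^\ast(1_A)$, and $w$ to the map given by $e \mapsto \overline{ew}$ and $f \mapsto fw$. We therefore identify $A$ with $yA$, and sections of $WA$ with maps $W \to A$.

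A \emph{$W$-weighted cone} over $D$ is a total map $\pi \colon N_D P \to W$. For $h \colon X \to P$ we abbreviate $\pi \circ N_D h$ to $\pi h$. The cone is a \emph{limit}, and we write $P = \{W, D\}$, if
\begin{equation}\label{eq:limit}
\E(X, P) \longrightarrow \Q\C(N_D X, W), \qquad h \longmapsto \pi h
\end{equation}
is bijective for all $X$. This function always preserves restrictions and joins; so when it is injective, it reflects order and compatibility. If $\E$ is split, bijectivity need only be checked on total maps, since we may replace $X$ by $X|_e$.

A jr-functor $H$ with domain $\E$ induces total maps $\eta_X \colon N_{HD} HX \to N_D X$, natural in $X$, which apply $H$ to opens and sections. It \emph{preserves} the limit $\pi$ if $\pi \circ \eta_P$ is a limit. We call $\E$ \emph{complete} if it has all weighted limits, and $H$ \emph{continuous} if it preserves them.

\begin{Rk}
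A horizontal arrow from $L$ to $M$ in the enrichment base of~\cite[\S7]{CG} amounts to a sheaf on $L$ whose sections are compatibly labelled by partial locale maps from $L$ to $M$. Labelling $w$ by $e \mapsto \overline{ew}$ makes a weight into an enriched module. For enrichment in a bicategory one would require $\pi$ to be the identity on locales. We allow any total map, as the vertical arrows of the base suggest. This freedom is needed because, for instance, the locale of a product of schemes is not the product of their locales. No proof below depends on this translation.
\end{Rk}

\begin{Prop}\label{prop:complete}
A jr-category $\E$ is complete if and only if it is split, $\E_t$ has small limits, and the inclusion $\E_t \to \E$ has a right adjoint.
\end{Prop}
\begin{proof}
Let $\E$ be complete. An open $e$ of $A$ gives a diagram on the one-object jr-category of opens $0 < e < 1$. Weight it by the terminal sheaf on the one-point locale, with $e$ acting as the identity. The limit is universal among maps $f$ into $A$ with $ef = f$, and so splits $e$.

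Next, adjoining zero maps to a small category $J$ gives a jr-category whose nonzero maps are total. Any $J \to \E_t$ extends to it, and the limit weighted by the constant terminal sheaf on the point is a limit in $\E_t$. Finally, take $J$ terminal, and weight the object $A$ by the subterminal sheaf on the Sierpi\'nski locale given by the open point. A cone with vertex $X$ is then an arbitrary map $X \to A$, so the limit is the value at $A$ of the required right adjoint.

Conversely, the three conditions make each functor $\E(\thg, A)$ representable on $\E_t$, and in particular $\O \cong \E(\thg, 1)$. A cone $N_D X \to W$ is a small family of elements of $\O(X)$ and of the sets $\E(X, DA)$, subject to equations between operations natural in $X$. So the functor of cones is a small limit of representables, and is representable.
\end{proof}

Thus sets, spaces and locales, with their usual partial maps, form complete jr-categories. The next lemma is the formal part of each of our completion theorems.

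\begin{Lemma}\label{lem:ext}
Let $\K \subseteq \Q\C$ be a full subcategory containing $\C$.
\begin{enumerate}[(i)]
\item If $D \colon \C \to \E$ has a limit weighted by each $W \in \K$, then $G = \{\thg, D\}$ is a jr-functor $\K \to \E$ with $Gy \cong D$. If $N_D$ lands in $\K$, then $G$ is continuous.
\item Each $W \in \K$ is the limit $\{W, y\}$ in $\K$. If $H, H' \colon \K \to \E$ are jr-functors and $H'$ preserves these limits, then each transformation $\theta \colon Hy \Rightarrow H'y$ extends uniquely to a transformation $H \Rightarrow H'$.
\end{enumerate}
\end{Lemma}
\begin{proof}
For (i), define $G\phi$ by $\pi G\phi = \phi \pi$. Then $\overline{G\phi} = \overline{\phi\pi}$, so that $\pi G \bar\phi = \bar\phi \pi = \pi\, \overline{G\phi}$ and $G$ preserves restriction. It preserves joins since~\eqref{eq:limit} does, and $Gy \cong D$ by the Yoneda lemma. If $N_D$ lands in $\K$, then for any $E \colon \J \to \K$ the bijections~\eqref{eq:limit} give $N_{GE} X \cong N_E N_D X$. Hence
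\[
\E(X, G\{V,E\}) \cong \K(N_D X, \{V,E\}) \cong \Q\J(N_E N_D X, V) \cong \Q\J(N_{GE} X, V),
\]
as required for continuity.

For (ii), the first claim holds because $N_y W \cong W$. Any extension of $\theta$ must satisfy $H'w \circ \theta_W = \theta_A \circ Hw$ for $w \in WA$, and $\theta_W^\ast(H'U) = HU$ for $U \in \O(W)$. The right-hand sides define a cone over $H'y$ with vertex $HW$, so there is exactly one such total map $\theta_W$. For $\phi \colon V \to W$, the maps $H'\phi \circ \theta_V$ and $\theta_W \circ H\phi$ have the same image under~\eqref{eq:limit}, and so are equal.
\end{proof}

\section{Structured locales as a free completion}\label{sec:free}
Let $\C$ be a small split jr-category. A weight $W$ is \emph{flat} if, for every finite diagram $(A_j)$ in $\C_t$, the map of sheaves
\begin{equation}\label{eq:flat}
\textstyle\sum WB \longrightarrow \lim_j WA_j
\end{equation}
is epic, where the sum is over all cones $(B \to A_j)$ in $\C_t$. In other words, each compatible family of sections comes locally from a cone. Flatness is preserved by inverse images, and reflected by jointly conservative families of them. We call flat weights \emph{$\C$-structured locales}, and write $\Str(\C)$ for the full subcategory they span; it contains $\C$. We call $\C$ \emph{lex} if it is split and $\C_t$ has finite limits, and call a jr-functor lex if it preserves these. For lex $\C$, a weight is flat just when it preserves finite limits.

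Let $\Sh(\C)$ be the \emph{gros topos} of sheaves on $\C_t$ for the topology of open covers. A flat weight on $L$ is the same as a flat, cover-preserving functor $\C_t \to \Sh(L)$. Indeed, such a functor preserves monomorphisms and pullbacks, so extends uniquely to partial maps, and the extension preserves joins because covers are preserved. Transformations of weights correspond to natural transformations whose naturality squares at open embeddings are pullbacks. By Diaconescu's theorem~\cite[Ch.~VII]{MM}, flat weights on $L$ are also the same as geometric morphisms $\Sh(L) \to \Sh(\C)$.

When each locale $\abs A$ is spatial, we have also a jr-category $\Strsp(\C)$ of \emph{$\C$-structured spaces}. An object is a topological space with a flat weight on its locale of opens. A map is a partial continuous map with open domain, together with a map of weights lying over it. We regard $A \in \C$ as a structured space on the sober space of points of $\abs A$, and the Yoneda lemma holds as before.

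\begin{Exs}\label{exs}\hfill
\begin{enumerate}[(i)]
\item The opens of a locale $L$, with the partial maps over $L$ between them, form a lex jr-category. Its structured locales are the locales over $L$. For the one-point locale we obtain $\cat{Loc}_p$.
\vskip0.5\baselineskip
\item For a commutative ring $k$, let $\Z_k$ be a skeleton of the jr-category of schemes locally of finite presentation over $k$ which can be covered by at most $\abs k + \aleph_0$ affine opens. It is small and lex, and $\Sh(\Z_k)$ is the big Zariski topos. This topos classifies local $k$-algebras~\cite{Hakim}, \cite[\S VIII.6]{MM}; so a flat weight $W$ amounts to a sheaf $W\mathbb A^1$ of local $k$-algebras, and a natural transformation to a homomorphism.

The naturality square at $\mathbb G_m \to \mathbb A^1$ is a pullback just when the homomorphism is local. In that case the same holds for all basic opens of affine objects, by pullback, and then for all open embeddings, by taking unions. So $\Str(\Z_k)$ and $\Strsp(\Z_k)$ are the jr-categories of locally ringed locales and locally ringed spaces over $k$.
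\vskip0.5\baselineskip
\item The open subsets of Euclidean spaces and the partial smooth maps form a small split jr-category which is not lex.
\end{enumerate}
\end{Exs}

\begin{Lemma}\label{lem:colim}
The total maps of $\Q\C$ admit small colimits; so do those of $\Str(\C)$ and $\Strsp(\C)$ when $\C$ is lex. In each case, an open or section of $\colim_i W_i$ is a compatible family of opens or sections of the $W_i$.
\end{Lemma}
\begin{proof}
The compatible families form a weight under the componentwise operations, and this has the universal property. Preservation of a finite limit says that the sections at the limit correspond bijectively to families of sections with a common domain which satisfy certain equations. This condition is inherited componentwise. For spaces, note that the frame of a colimit of spaces is the limit of their frames.
\end{proof}

\begin{Thm}\label{thm:free}
Let $\C$ be a small jr-category, and $\E$ a complete one.
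\begin{enumerate}[(i)]
\item $\Q\C$ is complete, and restriction along $y$ is an equivalence from the category of continuous jr-functors $\Q\C \to \E$ to that of jr-functors $\C \to \E$.
\item If $\C$ is lex, then $\Str(\C)$ is complete, and restriction along $y$ is an equivalence from the category of continuous jr-functors $\Str(\C) \to \E$ to that of lex jr-functors $\C \to \E$.
\end{enumerate}
\end{Thm}
\begin{proof}
Let $\K$ be $\Q\C$ or $\Str(\C)$ respectively, and take $E \colon \J \to \K$ and a weight $V$ on $\J$. Since $\K$ is split, it suffices for completeness to represent the functor $\K_t^\op \to \cat{Set}$ which sends $X$ to the set of cones $N_E X \to V$. By Lemma~\ref{lem:colim}, $\K_t^\op$ has small limits, and they are preserved by $\O$ and by each $\K(\thg, Ej)$, hence by the functor of cones. By Freyd's representability theorem, it remains to find a solution set.

A cone $\pi$ consists of opens $\pi^\ast U$ of $X$ and maps $\pi^\ast v \colon X \to Ej$. Collect these opens, and all opens and sections of $X$ in the images of the functions $(\pi^\ast v)^\ast$. Close this collection under finite meets, domains, restriction and the action of $\C$. In case (ii), close it also under passing from a compatible family of sections on a finite diagram to the corresponding section at the limit. The resulting set has size at most $\lambda$, for an infinite cardinal $\lambda$ depending only on $\C$, $E$ and $V$.

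Now adjoin all joins of opens and of compatible sections. The operations above distribute over joins, so the result is still closed under them. It is therefore an object $X' \in \K$ of size at most $2^\lambda$. The inclusion is a total map $X \to X'$, through which $\pi$ factors. So the cones whose vertices have size at most $2^\lambda$ form a solution set.

The universal properties follow from Lemma~\ref{lem:ext}. In case (ii) we need two further observations. If $D$ is lex, then $N_D$ lands in $\Str(\C)$. Conversely, $y \colon \C \to \Str(\C)$ is lex by the Yoneda lemma, and continuous jr-functors preserve limits of total maps by the proof of Proposition~\ref{prop:complete}.
\end{proof}

For instance, $\cat{Loc}_p$ is the initial complete jr-category, and locally ringed locales over $k$ form the free complete jr-category on the lex jr-category $\Z_k$.

\section{Manifolds as absolute limits}\label{sec:abs}
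Let $\C$ be any small jr-category. We call a weight or structured space $W$ a \emph{$\C$-manifold} if there are objects $A_a \in \C$ and maps $w_a \colon W \to A_a$ and $t_a \colon A_a \to W$ with
\begin{equation}\label{eq:atlas}
\textstyle \bigvee_a t_a w_a = 1_W.
\end{equation}
The manifolds span a full subcategory $\Man(\C)$ of $\Q\C$.

Suppose that $\C$ is split. Each $U_a = t_a w_a$ is an open of $W$, and $W|_{U_a}$ is a retract of $A_a|_{t_a^\ast U_a}$. So the manifolds are the objects covered by opens which are retracts of objects of $\C$; in particular, they are flat. If total idempotents split in $\C$, as they do when $\C$ is lex, then the manifolds are the objects locally isomorphic to objects of $\C$, as in~\cite{Grandis}.

In Examples~\ref{exs}(i) and (ii) we obtain the local homeomorphisms over $L$, and the schemes locally of finite presentation over $k$. In (iii) we obtain the smooth manifolds, with no separation or countability conditions, because a smooth retract of a manifold is a submanifold~\cite[1.13]{KMS}.

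We call a weight \emph{absolute} if limits weighted by it are preserved by every jr-functor.

\begin{Prop}\label{prop:abs}
A weight is absolute if and only if it is a manifold.
\end{Prop}
\begin{proof}
Let $W$ satisfy~\eqref{eq:atlas}, take $D \colon \C \to \E$, and let $\delta_a \colon N_D DA_a \to A_a$ correspond to the section $1_{DA_a}$. We claim that a cone $\pi \colon N_D P \to W$ is a limit just when there are maps $s_a \colon DA_a \to P$ with
\begin{equation}\label{eq:abs}
\pi s_a = t_a \delta_a \qquad \text{and} \qquad \textstyle\bigvee_a s_a\, \pi^\ast(w_a) = 1_P.
\end{equation}
Any jr-functor preserves these equations, so the claim implies that $W$ is absolute.

For any $\phi \colon N_D X \to W$, the Yoneda lemma gives $\delta_a \circ N_D(\phi^\ast w_a) = w_a \phi$. So the first equation in~\eqref{eq:abs} implies
\begin{equation}\label{eq:abs2}
\pi\big(s_a\, \phi^\ast(w_a)\big) = t_a w_a \phi.
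\end{equation}
If $\pi$ is a limit, the first equation defines $s_a$, and the second follows from~\eqref{eq:abs2} with $\phi = \pi$. Conversely, given~\eqref{eq:abs}, each $h \colon X \to P$ equals $\bigvee_a s_a (\pi h)^\ast(w_a)$, so that~\eqref{eq:limit} is injective. By~\eqref{eq:abs2}, the maps $s_a \phi^\ast(w_a)$ are then compatible, and their join is sent to $\phi$. This proves the claim.

Now let $W$ be absolute. Let $\C' \subseteq \Q\C$ be spanned by $\C$ and $W$, and let $y' \colon \C' \to \Q\C'$ be its Yoneda embedding. By Lemma~\ref{lem:ext}(ii) and absoluteness, $y'W = \{W, y'y\}$. Let $V$ be the weight on $\C'$ with locale $\abs W$, whose sections at $X$ are those maps $W \to X$ which are joins of maps factoring through objects of $\C$. Then $N_{y'y} V \cong W$, and this cone induces a map $V \to y'W$. That map is a section $f \in VW$ with $wf = w$ and $f^\ast U = U$ for all sections $w$ and opens $U$ of $W$. Thus $f = 1_W$, which gives~\eqref{eq:atlas}.
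\end{proof}

\begin{Thm}\label{thm:abs}
$\Man(\C)$ is the free completion of $\C$ under absolute limits: it has them, and if $\E$ has them, then restriction along $y$ is an equivalence from the category of jr-functors $\Man(\C) \to \E$ to that of jr-functors $\C \to \E$.
\end{Thm}
\begin{proof}
By~\eqref{eq:abs}, the identity map of an absolute limit of manifolds in $\Q\C$ is a join of maps factoring through manifolds. So the limit is a manifold. The universal property follows from Lemma~\ref{lem:ext} and Proposition~\ref{prop:abs}.
\end{proof}

As in~\cite{Street}, these limits can also be read as colimits. In a split $\E$, equation~\eqref{eq:abs} covers $P$ by retracts of opens of the $DA_a$, and $P$ is the colimit of these pieces and their overlaps. So Theorem~\ref{thm:abs} gives sheaves, schemes and manifolds a universal property of the kind anticipated in~\cite{CG}. It still refers to the models $\C$, however, and our next task is to remove them.

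\section{Continuity and base change}\label{sec:bc}
In this section $\B$ is either the category of locales or that of topological spaces, with total maps. Fix $L \in \B$. A \emph{big sheaf} on $L$ is a functor $G \colon (\B/L)^\op \to \cat{Set}$ whose restriction $G_M$ to the opens of each $M \in \B/L$ is a sheaf.

Each $q \colon Z \to M$ over $L$ induces a comparison map $q^{-1} G_M \to G_Z$, and we say that $G$ has \emph{base change} along $q$ if this is invertible. The comparison is epic and monic, respectively, just when:
\begin{enumerate}[(B1)]
\item each section of $G_Z$ is a join of restrictions of sections $q^\ast t$ with $t \in G_M$;
\item $\eq{q^\ast t}{q^\ast t'} \leqslant q^\ast \eq{t}{t'}$ for all $t, t' \in G_M$.
\end{enumerate}
We say that $G$ is \emph{continuous} at a cofiltered limit $(p_i \colon M \to M_i)$ if the map $\colim_i p_i^{-1} G_{M_i} \to G_M$ is invertible. For an infinite cardinal $\kappa$, a \emph{$\kappa$-tower} is a diagram indexed by the opposite of the ordinal $\kappa$.

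\begin{Prop}\label{prop:tower}
Suppose that, for some infinite cardinal $\kappa$, the big sheaf $G$ is continuous at the limit of every $\kappa$-tower. Then $G$ has base change along every closed embedding.
\end{Prop}
\begin{proof}
Let $c \colon K \to M$ be a closed embedding over $L$, with open complement $U$. For $\beta < \kappa$, define $M_\beta \in \B$ by requiring a map $Z \to M_\beta$ to be a map $f \colon Z \to M$ together with opens $(V_\alpha)_{\alpha < \kappa}$ of $Z$ such that
\[
\textstyle\bigvee_\alpha V_\alpha = f^\ast U \qquad \text{and} \qquad V_\alpha = 0 \ \text{ for } \alpha < \beta.
\]
Since the Sierpi\'nski space $\Sigma$ classifies opens, $M_\beta$ exists as a joint equaliser of maps $M \times \Sigma^\kappa \to \Sigma$. The $M_\beta$ form a $\kappa$-tower over $M$, with projections $\rho_\beta \colon M_\beta \to M$. Its limit classifies the maps $f$ with $f^\ast U = 0$, and so is $K$; write $p_\beta \colon K \to M_\beta$ for the limit cone.

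Taking $f = 1_M$, $V_\beta = U$ and all other $V_\alpha$ zero defines a section $\sigma_\beta$ of $\rho_\beta$. We have $\rho_\beta p_\beta = c$, and also $\sigma_\beta c = p_\beta$ because $c^\ast U = 0$. Hence $\rho_\beta$ and $\sigma_\beta$ induce maps
\[
c^{-1} G_M \xrightarrow{\ a_\beta\ } p_\beta^{-1} G_{M_\beta} \xrightarrow{\ b_\beta\ } c^{-1} G_M
\]
whose composite is the identity, and which commute with the comparisons to $G_K$. The $a_\beta$ are compatible with the transition maps, and by hypothesis $G_K$ is the colimit of the middle terms. So the comparison $c^{-1} G_M \to G_K$ is a filtered colimit of the monomorphisms $a_\beta$, and is monic. Every coprojection of that colimit factors through it by way of $b_\beta$, and so it is also epic.
\end{proof}

\begin{Prop}\label{prop:cyl}
A big sheaf with base change along all closed embeddings has base change along all maps.
\end{Prop}
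\begin{proof}
Let $q \colon Z \to M$ be a map over $L$. Its \emph{cylinder} $C$ has as opens the pairs $(V,U) \in \O(Z) \times \O(M)$ with $V \leqslant q^\ast U$; in the case of spaces, its set of points is $Z + M$. There are a closed embedding $c \colon Z \to C$, an open embedding $o \colon M \to C$ and a map $\rho \colon C \to M$, given by
\[
c^\ast(V,U) = V, \qquad o^\ast(V,U) = U, \qquad \rho^\ast U = (q^\ast U, U).
\]
They satisfy $\rho c = q$ and $\rho o = 1$, and we regard $C$ as lying over $L$ by way of $\rho$. Write $C'$, $c'$, $o'$, $\rho'$ for the same data formed from $1_Z$. There is a map $h \colon C' \to C$ with $h^\ast(V,U) = (V, q^\ast U)$, and it satisfies $hc' = c$, $ho' = oq$ and $\rho h = q \rho'$.

We claim that each section $r \in G_C$, with domain $(V,U)$ say, satisfies
\begin{equation}\label{eq:ends}
c^\ast r = (q^\ast o^\ast r) V.
\end{equation}
Let $r'$ be the restriction of $h^\ast r$ to $(V,V)$, and put $r'' = \rho'^\ast c'^\ast r'$. Both have domain $(V,V)$, and $c'^\ast r' = c'^\ast r''$. By (B2) for $c'$, the open $\eq{r'}{r''} \leqslant (V,V)$ has first component $V$, and so is all of $(V,V)$. Thus $r' = r''$. Applying $o'^\ast$ gives $o'^\ast r' = c'^\ast r'$, which is~\eqref{eq:ends}.

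Now (B1) for $q$ follows from (B1) for $c$ and~\eqref{eq:ends}. For (B2), let $t, t' \in G_M$, and write $\eq{\rho^\ast t}{\rho^\ast t'} = (V,U)$. Applying $o^\ast$ shows that $U \leqslant \eq{t}{t'}$. So by (B2) for $c$,
\[
\eq{q^\ast t}{q^\ast t'} \leqslant V \leqslant q^\ast U \leqslant q^\ast \eq{t}{t'}. \qedhere
\]
\end{proof}

\section{Manifolds as finitary objects}\label{sec:main}
Let $\C$ be any small split jr-category. We treat two cases together: either $\Ss = \Str(\C)$ and $\B$ is the category of locales, or $\Ss = \Strsp(\C)$ and $\B$ is the category of spaces. We write $\abs Y \in \B$ for the locale or space underlying $Y \in \Ss$.

A total map $q \colon Z \to Y$ is \emph{inert} if $q^{-1} Y \Rightarrow Z$ is invertible; that is, if the actions of $q^\ast$ on sections satisfy (B1) and (B2). Each $q \colon M \to \abs Y$ in $\B$ lifts to an inert map $q^{-1} Y \to Y$, which is cartesian for the functor $\Ss_t \to \B$.

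The category $\Ss_t$ has cofiltered limits. The limit of $(Y_i)$ lies over the limit $(p_i \colon M \to \abs{Y_i})$ in $\B$, and is given by
\begin{equation}\label{eq:cofilt}
A \longmapsto \colim_i p_i^{-1}(Y_i A).
\end{equation}
Indeed, filtered colimits of sheaves commute with finite limits and are stable under pullback. So~\eqref{eq:cofilt} is flat and preserves covers, and the coprojections have pullback squares at open embeddings. A natural transformation out of it has this last property just when its components do, which gives the universal property.

A \emph{sheaf on $\Ss$} is a functor $F \colon \Ss_t^\op \to \cat{Set}$ whose restriction $F_Y$ to the opens of each $Y$ is a sheaf. Base change and continuity are defined as in Section~\ref{sec:bc}. We call $F$ \emph{finitary} if it is continuous at every small cofiltered limit. We call an object $X$ finitary if $\Ss_t(\thg, X)$ is so; here the sheaf on $\abs Y$ is the hom-set $\Ss(Y,X)$.

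Each $P \in \Sh(\C)$ gives a sheaf $\Lambda P$ on $\Ss$, with
\[
(\Lambda P)_Y = \colim_{(A,\, t \in PA)} YA,
\]
the colimit being taken in sheaves on $\abs Y$, over the category of elements of $P$. Since $YA = \Ss(Y,A)$, the functor $\Lambda$ is left adjoint to the restriction $F \mapsto F|_\C$. For $B \in \C$, the sheaf $(\Lambda P)_B$ is associated to the presheaf
\[
e \longmapsto \colim_{(A,t)} \C_t(B|_e, A) \cong P(B|_e),
\]
which is already a sheaf. So the unit is invertible and $\Lambda$ is fully faithful. Inverse images preserve colimits, so each $\Lambda P$ has base change along inert maps, and is finitary by~\eqref{eq:cofilt}.

To prove the converse, we show that every structure is an inverse image of one assembled from the models. The indexing poset below is a local form of Deligne's replacement of a filtered category by a directed set~\cite[I.8.1.6]{SGA}, and the object $T$ is a relative of the Diaconescu cover~\cite[Ch.~IX]{MM}.

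\begin{Prop}\label{prop:present}
For each $Y \in \Ss$ there are an inert map $q \colon Y \to T$, and a small family of inert maps $\iota_i \colon A_i \to T$ with $A_i \in \C$, such that the functors $\iota_i^{-1}$ on sheaves are jointly conservative.
\end{Prop}
\begin{proof}
We first build a poset $I$, in which each element has finitely many predecessors. With it we build a diagram of total maps $p_{il} \colon A_l \to A_i$ in $\C$ for $i \leqslant l$, and sections $w_i \in YA_i$ with $p_{il} w_l \leqslant w_i$.

Start from $I_0 = \emptyset$. Given $I_n$, consider each choice of a finite downward closed subset $S \subseteq I_n$, a cone $(p_i \colon A \to A_i)_{i \in S}$ in $\C_t$, and a section $w \in YA$ with $p_i w \leqslant w_i$ for all $i \in S$. For each such choice adjoin a new element $l$, whose strict predecessors are the elements of $S$, and put $A_l = A$, $p_{il} = p_i$ and $w_l = w$. This defines $I_{n+1}$, and we let $I = \bigcup_n I_n$. Then:
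\begin{enumerate}[(a)]
\item every section of $Y$ is some $w_i$;
\item for finite $S \subseteq I$, the open $\bigwedge_{i \in S} \overline{w_i}$ is the join of the $\overline{w_l}$, for $l$ an upper bound of $S$;
\item for $f, g \colon A_i \to B$ in $\C$, the open $\eq{f w_i}{g w_i}$ is the join of those $\overline{w_l}$, with $l \geqslant i$, for which $f p_{il}$ and $g p_{il}$ are total and equal.
\end{enumerate}
For (a), use the empty subset. For (b), apply flatness of $Y$ to the diagram indexed by the downward closure of $S$. For (c), let $m \colon A' \to A_i$ be the open embedding of $\bar f \bar g$. The restriction of $w_i$ to $\eq{f w_i}{g w_i}$ is $mw'$ for a section $w' \in YA'$, and the total maps $fm$ and $gm$ agree on $w'$. By flatness, $w'$ is a join of sections $hu$ with $h$ total and $fmh = gmh$. For each of these, $u$ and the cone $(p_{ji} m h)_{j \leqslant i}$ define a suitable $l$.

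We now define a weight $T$. Its opens are the families $N = (N_i \in \O(A_i))$ with $p_{il}^\ast N_i \leqslant N_l$ for $i \leqslant l$. Its sections at $B$ are the families
\begin{equation}\label{eq:T}
f = (f_i \colon A_i \to B) \quad \text{with} \quad f_i p_{il} \leqslant f_l \ \text{ for } i \leqslant l.
\end{equation}
All the operations are componentwise, so that the projections define total maps $\iota_i \colon A_i \to T$. They are jointly injective on opens, and so the functors $\iota_i^{-1}$ are jointly conservative.

For $g \colon A_i \to B$, let $\langle g \rangle_i$ be the section with components $g p_{il}$ for $l \geqslant i$, and zero elsewhere. For $e \in \O(A_i)$, define an open $[e]_i$ in the same way. Since $\iota_i^\ast \langle g \rangle_i = g$, condition (B1) holds for $\iota_i$. If $f \in TB$ and $e \leqslant \overline{f_i}$, then $f[e]_i = \langle f_i e \rangle_i$ by~\eqref{eq:T}. Hence, for $f, g \in TB$,
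\begin{equation}\label{eq:loc}
[e]_i \leqslant \eq{f}{g} \quad \text{where } e = \eq{f_i}{g_i}.
\end{equation}
Since $\iota_i^\ast [e]_i = e$, this gives (B2). So each $\iota_i$ is inert, and it follows that $T$ is flat. In the case of spaces, $\O(T)$ is a subframe of a product of spatial frames, and so is spatial. We then regard $T$ as a sober space, so that all locale maps from spaces into it are continuous maps.

Finally, define $q \colon Y \to T$ by
\[
\textstyle q^\ast N = \bigvee_i w_i^\ast N_i \qquad \text{and} \qquad q^\ast f = \bigvee_i f_i w_i.
\]
For $l \geqslant i$ we have
\[
(f_i w_i)\, \overline{w_l} = f_i p_{il} w_l \leqslant f_l w_l \qquad \text{and} \qquad w_i^\ast N_i \wedge \overline{w_l} \leqslant w_l^\ast N_l.
\]
By (b), the overlap of the terms indexed by $i$ and $j$ is covered by the $\overline{w_l}$ with $l \geqslant i, j$, and on each of these both terms lie below the term indexed by $l$. It follows that the $f_i w_i$ are compatible, that $q^\ast$ preserves binary meets, and that $q^\ast(fN) = (q^\ast f)(q^\ast N)$. Clearly $q^\ast$ preserves joins, domains and the action of $\C$, and it preserves $\top$ by (b) with $S$ empty. So $q$ is a total map.

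We have $q^\ast \langle 1_{A_i} \rangle_i = w_i$, and so (a) gives (B1) for $q$. For (B2), take $f, g \in TB$. The open $\eq{q^\ast f}{q^\ast g}$ lies below $q^\ast(\bar f \wedge \bar g) = \bigvee_i (\overline{f_i w_i} \wedge \overline{g_i w_i})$, and so is covered by the opens $\eq{f_i w_i}{g_i w_i}$. By (c), these are covered by opens $\overline{w_l}$ for which $f_i p_{il} = g_i p_{il}$ is total. Total maps are maximal, so for such an $l$ the maps $f_l$ and $g_l$ are total and equal. By~\eqref{eq:loc}, $\overline{w_l} = q^\ast [\top]_l \leqslant q^\ast \eq{f}{g}$. Thus $q$ is inert.
\end{proof}

We can now prove the main theorem, first for sheaves and then for objects.

\begin{Thm}\label{thm:main}
For a sheaf $F$ on $\Ss$, the following are equivalent:
\begin{enumerate}[(i)]
\item $F$ is finitary;
\item for some infinite cardinal $\kappa$, $F$ is continuous at all limits of $\kappa$-towers;
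\item $F$ has base change along inert closed embeddings;
\item $F$ has base change along all inert maps;
\item the counit $\varepsilon \colon \Lambda(F|_\C) \to F$ is invertible.
\end{enumerate}
Thus restriction to $\C$ is an equivalence from the category of finitary sheaves on $\Ss$ to the gros topos $\Sh(\C)$.
\end{Thm}
\begin{proof}
Clearly (i) implies (ii), and we have seen that (v) implies (i). For fixed $Y$, the functor $q \mapsto q^{-1}Y$ from $\B/\abs Y$ to $\Ss_t$ takes values in inert maps. It preserves open embeddings, and by~\eqref{eq:cofilt} it preserves cofiltered limits. So its composite with $F$ is a big sheaf on $\abs Y$. Proposition~\ref{prop:tower} now shows that (ii) implies (iii), and Proposition~\ref{prop:cyl} that (iii) implies (iv).

Assume (iv). Both the domain and the codomain of $\varepsilon$ have base change along inert maps. So for inert $q \colon Z \to Y$, we may identify $\varepsilon_Z$ with $q^{-1} \varepsilon_Y$. Since the unit is invertible, $\varepsilon_A$ is invertible for every $A \in \C$. Given $Y$, take $q$ and $\iota_i$ as in Proposition~\ref{prop:present}. Each $\iota_i^{-1} \varepsilon_T$ is invertible, so that $\varepsilon_T$ is invertible, and hence so is $\varepsilon_Y \cong q^{-1} \varepsilon_T$. This proves (v).
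\end{proof}

\begin{Thm}\label{thm:objects}
An object $X \in \Ss$ is a $\C$-manifold if and only if $\Ss_t(\thg, X)$ satisfies the equivalent conditions of Theorem~\ref{thm:main}.
\end{Thm}
\begin{proof}
Under condition (v), the sheaf $\Ss(X,X)$ is covered by the images of the maps $\Ss(X,A) \to \Ss(X,X)$ induced by total maps $t \colon A \to X$ with $A \in \C$. So $1_X$ is a join of maps $tw$, and $X$ is a manifold.

Conversely, the objects of $\C$ satisfy (iv) by the definition of inertness, and hence so do their retracts. A manifold $X$ is covered by opens $X_a$ which are such retracts, and each $X_a \cap X_b$ is again one. For every $Y$, the sheaf $\Ss(Y,X)$ is the union of the subsheaves $\Ss(Y,X_a)$, whose intersections are the $\Ss(Y, X_a \cap X_b)$. It is therefore their colimit. As inverse images preserve colimits, $X$ satisfies (iv).
\end{proof}

Taking $\Ss = \Strsp(\Z_k)$, and noting that $\kappa$-towers are $\kappa$-cofiltered for regular $\kappa$, we obtain the theorem of the introduction. Theorem~\ref{thm:main} adds that the big Zariski topos is the category of finitary sheaves on locally ringed spaces. From the other two of Examples~\ref{exs}, the finitary locales over $L$ are the local homeomorphisms, and the finitary structured spaces for the Euclidean models are the smooth manifolds.

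\begin{Rk}
Every $k$-algebra is $\kappa$-presentable for some $\kappa$, but this hierarchy does not survive in locally ringed spaces. For example, $\Spec \mathbb Q$ is not locally of finite presentation over $\mathbb Z$, and so fails continuity at some $\kappa$-tower for every $\kappa$. Thus the finiteness condition on schemes in our theorem cannot be relaxed by enlarging $\kappa$.

It is also essential to use hom-sheaves in place of hom-sets. For $k \neq 0$, the tower $Y_n = \coprod_{m \geqslant n} \Spec k$ has empty limit, whilst $\colim_n \O(Y_n)$, the colimit of the rings of functions, is nonzero. So not even $\mathbb A^1$ is finitely copresentable in the unenriched sense.
\end{Rk}

Our next result is a representability criterion which needs neither an atlas nor a solution set.

\begin{Thm}\label{thm:rep}
Let $\C$ be lex. A functor $F \colon \Ss_t^\op \to \cat{Set}$ is represented by a $\C$-manifold if and only if it takes small colimits to limits and satisfies one of conditions \textup{(i)--(iv)} of Theorem~\ref{thm:main}.
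\end{Thm}
\begin{proof}
Necessity follows from Theorem~\ref{thm:objects}. For sufficiency, note first that $F$ is a sheaf, since an object is the colimit of any open cover and its overlaps. So $F \cong \Lambda P$, where $P = F|_\C$.

By Lemma~\ref{lem:colim}, we may form the colimit $X$ in $\Ss_t$ of the objects $A$ over the category of elements $(A,t)$ of $P$. Write $c_t \colon A \to X$ for the coprojections. Since $F$ takes this colimit to a limit, there is a $\xi \in FX$ with $c_t^\ast \xi = t$ for all $t$. We regard it as a map $\xi \colon \Ss_t(\thg, X) \to F$. By adjointness, $t \mapsto c_t$ extends to a map $\sigma \colon F \to \Ss_t(\thg, X)$.

The composite $\xi\sigma$ restricts to the identity of $P$, and so is the identity. The composite $\sigma\xi$ is induced by the endomorphism $u = \sigma(\xi)$ of $X$. This satisfies $u c_t = \sigma(t) = c_t$ for all $t$, and so $u = 1$. Thus $X$ represents $F$, and it is a manifold by Theorem~\ref{thm:objects}.
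\end{proof}

\begin{Cor}
A set-valued contravariant functor on locally ringed spaces over $k$ is represented by a scheme locally of finite presentation if and only if it takes small colimits to limits and is finitary. A sheaf $P$ in the big Zariski topos of $k$ is such a scheme if and only if $\Lambda P$ takes small colimits to limits.
\end{Cor}
\begin{proof}
Apply Theorems~\ref{thm:main} and~\ref{thm:rep} to $\Strsp(\Z_k)$.
\end{proof}

\section{Recognising categories of structured locales}\label{sec:GU}
By Theorems~\ref{thm:main} and~\ref{thm:objects}, the jr-category $\Str(\C)$ by itself determines both $\Man(\C)$ and $\Sh(\C)$. In this last section we determine which jr-categories arise as $\Str(\C)$ for a lex $\C$.

Let $\E$ be a complete jr-category. We call $X \in \E$ \emph{finitary} if, for every small cofiltered limit $(p_i \colon Y \to Y_i)$ in $\E_t$, the map $\colim_i p_i^{-1} \E(Y_i, X) \to \E(Y,X)$ of sheaves on $\abs Y$ is invertible. We call a small full subcategory $\C$ \emph{codense} if the nerve $N \colon \E \to \Q\C$ of its inclusion is fully faithful.

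\begin{Lemma}\label{lem:closure}
Finitary objects are closed under open subobjects and finite limits of total maps. Any small full subcategory containing a codense one is codense.
\end{Lemma}
\begin{proof}
The functor $\E(Y, \thg)$ takes finite limits in $\E_t$ to limits of sheaves, and these commute with inverse images and filtered colimits. For an open $e$ of $X$, we have $(wp_i)^\ast e = p_i^\ast w^\ast e$ for all $w \colon Y_i \to X$. So the comparison map for $X|_e$ is a pullback of that for $X$. This proves the first claim.

For the second, let $\C_0 \subseteq \C$ with $\C_0$ codense, and let $N$ be the nerve for $\C$. It is clearly faithful. Any $\phi \colon NX \to NY$ agrees, on opens and on sections at objects of $\C_0$, with $Nf$ for some $f \colon X \to Y$. Take $w \colon Y \to A$ with $A \in \C$. For each $g \colon A \to B$ with $B \in \C_0$, we have $g \phi^\ast w = \phi^\ast(gw) = gwf$. For each $e \in \O(A)$, we have $(\phi^\ast w)^\ast e = \phi^\ast(w^\ast e) = (wf)^\ast e$. So $\phi^\ast w = wf$ by codensity of $\C_0$, and thus $\phi = Nf$.
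\end{proof}

\begin{Thm}\label{thm:GU}
A jr-category $\E$ is equivalent to $\Str(\C)$, for some small lex jr-category $\C$, if and only if:
\begin{enumerate}[(i)]
\item $\E$ is complete;
\item for each $Y \in \E$, every total locale map $M \to \abs Y$ has, up to isomorphism, a cartesian lifting to $\E_t$;
\item $\E$ has a small codense subcategory of finitary objects.
\end{enumerate}
In this case $\C$ may be taken to be the closure of any subcategory as in \textup{(iii)} under open subobjects and finite limits, and the finitary objects of $\E$ are the $\C$-manifolds.
\end{Thm}
\begin{proof}
The category $\Str(\C)$ satisfies (i) by Theorem~\ref{thm:free}, and (ii) by taking inverse images. It satisfies (iii) by the Yoneda lemma and~\eqref{eq:cofilt}.

Conversely, assume (i)--(iii), and let $\C$ be a small representative of the closure described. By Lemma~\ref{lem:closure}, it is lex and codense, and its objects are finitary. So its nerve is a fully faithful jr-functor $N \colon \E \to \Str(\C)$, and we must show that $N$ is essentially surjective. Its essential image contains $\C$. On total maps, $N$ has a right adjoint given by weighted limits, and so the essential image is closed under colimits of total maps.

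We claim that it is also closed under inverse images. Fix $Y \in \E$, and write $q^\sharp Y \to Y$ for the cartesian lifting of $q \colon M \to \abs Y$. The functor $q \mapsto q^\sharp Y$ from $\cat{Loc}/\abs Y$ to $\E_t/Y$ is right adjoint to the forgetful functor, and so preserves cofiltered limits. It also preserves open embeddings, since those of $\E$ are cartesian. So for $A \in \C$, the functor $q \mapsto \E_t(q^\sharp Y, A)$ is a big sheaf on $\abs Y$, which is continuous at all cofiltered limits. By Propositions~\ref{prop:tower} and~\ref{prop:cyl}, it has base change along $q$. This says that $N(q^\sharp Y) \cong q^{-1} NY$, which proves the claim.

By Proposition~\ref{prop:present}, it now suffices to show that each of the objects $T$ constructed there lies in the essential image. For $A \in \C$, let $CA = \rho^{-1} A$, where $\rho$ is the projection from the cylinder of the identity of $\abs A$. Then $CA$ lies in the essential image, and there are total maps $c, o \colon A \to CA$. The opens of $CA$ are the pairs $V \leqslant U$ of opens of $A$. For any sheaf $S$ on $\abs A$, the sections of $\rho^{-1} S$ over $(V,U)$ are those of $S$ over $U$. So the sections of $CA$ at $B$ are the pairs $f \leqslant f'$ of maps $A \to B$, with $c^\ast$ and $o^\ast$ as the two projections.

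Now start from the objects $A_i$, and for each $i < l$ in $I$ attach a copy of $CA_l$, gluing its end $c$ to $A_i$ along $p_{il}$ and its end $o$ to $A_l$ along the identity. By Lemma~\ref{lem:colim}, the resulting colimit has exactly the opens and sections~\eqref{eq:T} which define $T$. So $T$ lies in the essential image, and $N$ is an equivalence. The description of the finitary objects is Theorem~\ref{thm:objects}.
\end{proof}

\begin{Rk}
Condition (ii) cannot be omitted. The jr-category of sets and partial functions is complete, and the one-element set is finitary and codense in it; but only discrete locales occur as the locales of its objects.
\end{Rk}

\end{document}
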